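# Almost all zeros of Riemann's auxiliary function lie to the right of the critical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siegel ended his paper on Riemann's Nachlass by asking how many zeros of Riemann's auxiliary function $\mathcal R(s)$ lie to the left of the critical line. He noted that Riemann's claim about the zeros of $\zeta$ would follow if almost all of them did. We prove unconditionally that almost all lie to the right, and that their normalised distances from the line have a half-normal law. The same holds for the partial sums $\sum_{n\le T^\theta}n^{-s}$, for every $0<\theta<1$. We deduce this from an analogue of Selberg's central limit theorem in which a random walk is replaced by its maximum.

## 1. Introduction

### Previous results

Siegel [S] found in Riemann's papers the entire function
$$\mathcal R(s)=\int_{0\swarrow1}\frac{x^{-s}e^{\pi ix^2}}{e^{\pi ix}-e^{-\pi ix}}\,dx,$$
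which he called $\mathfrak f(s)$. It gives Hardy's function as $Z(t)=2\operatorname{Re}\big(e^{i\vartheta(t)}\mathcal R(\tfrac12+it)\big)$. Siegel reports that Riemann tried without success to locate its zeros.

Let $N_1(T)$ count the zeros $\beta+i\gamma$ of $\mathcal R$ with $0<\gamma\le T$, and let $N_2(T)$ count those with $\beta<1/2$. Zeros are always counted with multiplicity. Siegel proved [S, (95), (96)]
$$N_1(T)=\frac T{4\pi}\log\frac T{2\pi}-\frac T{4\pi}+o(T),\qquad N_2(T)\gg T. \tag{1.1}$$
He also showed that $\zeta$ has at least $2N_2(T)+o(T)$ zeros on the critical line up to height $T$. His last paragraph asks whether the bound for $N_2$ can be improved. It observes that $N_2\sim N_1$ would prove Riemann's claim that almost all zeros of $\zeta$ are on the line.

Arias de Reyna sharpened the formula for $N_1$ and proved zero-free regions and density estimates; see [AR] and its references. He computed 162,215 zeros and found 63.9% of them on the left. I know of no earlier improvement in the order of Siegel's lower bound, nor of a nontrivial upper bound for the proportion on the left. Recent work on $\zeta$ itself, including [AF] and the proof of the Riemann hypothesis announced by Alpöge in November 2026, concerns the zeros of $Z$ and not those of $\mathcal R$. We use none of it.

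For the partial sums $F_X(s)=\sum_{n\le X}n^{-s}$ with $X\le T$, Gonek and Ledoan [GL] counted
$$\frac T{2\pi}\log\lfloor X\rfloor+O(X) \tag{1.2}$$
zeros with $0<\gamma\le T$. As $X\to\infty$, they showed that almost all satisfy $\beta\le\frac12+O(\log\log T/\log X)$. Their main open question was whether, for fixed $\sigma<1/2$,
$$\sum_{0<\gamma\le T,\ \beta>\sigma}(\beta-\sigma)\sim\Big(\frac12-\sigma\Big)\frac T{2\pi}\log X. \tag{1.3}$$
They proved the upper bound in (1.3). Dubon [D] proved that the zeros concentrate in every fixed strip about the critical line when first $T\to\infty$ and then $X\to\infty$.

### New results

Fix $0<\varepsilon<1/2$. Throughout, either

- $F=\mathcal R$ and $X=T^{1/2}$, or
- $F=F_X$ and $T^\varepsilon\le X\le T^{1-\varepsilon}$.

Put $L=\log\log T$ and $V=\sqrt{L/2}$. Let $\mathcal N$ be a standard real Gaussian.

**Theorem 1.** For every real $x$, the proportion of the zeros of $F$ with $T<\gamma\le2T$ that satisfy
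$$\beta\le\frac12+\frac{xV}{\log X}$$
tends to $\mathbb P(|\mathcal N|\le x)$ as $T\to\infty$. In particular, almost all have $\beta>1/2$.

**Theorem 2.** We have
$$T(\log T)^{1-o(1)}\le N_2(T)=o(T\log T).$$
Also, (1.3) holds for $T^\varepsilon\le X\le T^{1-\varepsilon}$.

So Siegel's bound can be improved by almost a full logarithm, but his sufficient condition $N_2\sim N_1$ is false, and the computed proportion does not persist. We do not determine the exact order of $N_2(T)$.

Both theorems come from a description of the typical size of $F$. Put $m=\lfloor L-20\log L\rfloor$ and
$$S_j(t)=\sum_{\log p\le e^j}\frac{\cos(t\log p)}{\sqrt p},\qquad S_j^*=\max_{0\le k\le j}S_k,\qquad S=S_m,\quad S^*=S_m^*.$$

**Theorem 3.** Let $t$ be uniform on $[T,2T]$. For each fixed $\omega\in\mathbb C$,
$$\log\Big|F\Big(\frac12+it+\frac{\omega V}{\log X}\Big)\Big|=\max\{S,\ S^*-V\operatorname{Re}\omega\}+o(V)$$
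in probability. In particular, $V^{-1}\log|F(\frac12+it)|$ converges in law to $|\mathcal N|$.

By contrast, Selberg's theorem says that $V^{-1}\log|\zeta(\frac12+it)|$ converges to $\mathcal N$.

### Method

The terms with $\log(X/n)\approx e^j$ contribute about $e^{S_j}$, which gives the upper bound (§3). The difficulty is a lower bound for almost all $t$ when only four moments of $\zeta$ are available.

In §§4–5 we use four moments to study a single scale. In §6 we study the ratio of the sum to an Euler product. Subharmonicity shows that, at most scales, this ratio is either very large or nearly constant. The single-scale estimates exclude the second possibility. A variance identity then forces the upper bound to be attained.

The use of barriers on Euler products is due to Harper [H1]. A barrier-weighted test function appears in [H2], and a pair of weak and strong barriers in [HSX]. Inequality (6.2) is in the spirit of the Ahlfors–Shimizu characteristic. The deepest external input is the twisted fourth moment of Hughes and Young [HY].

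## 2. Preliminaries

Put
$$w_j=e^{-j},\quad y_j=\exp(e^j),\quad z=y_m,\quad K=\frac{\log T}{\log z}\asymp L^{20},\quad d=\lceil L^{10}\rceil.$$
We give $t$ the density $\Theta(t/T)/T$, where $\Theta$ is any fixed smooth probability density supported in $[3/4,3]$. Limit laws for uniform $t$ follow by approximating $1_{[1,2]}$. Upper bounds follow by taking $\Theta>0$ on $[1,2]$.

Implied constants may depend on all fixed parameters. A quantity is *negligible* if it is $O(e^{-cL^2})$ for some $c>0$. An event is *overwhelming* if its complement has probability $O_C(L^{-C})$ for every $C$.

Let $f$ be completely multiplicative, with the $f(p)$ independent and uniform on the unit circle. A function of $f$ becomes a function of $t$ on substituting $f_t(n)=n^{-it}$. We write $\mathbb E_f$ and $\|\cdot\|_{f,q}$ for the random model, and $\mathbb E_t$ and $\|\cdot\|_q$ for $t$. A *short polynomial* is a polynomial of degree $O(d)$ in the $f(p),\overline{f(p)}$ with $p\le z$.

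Integration by parts gives $\mathbb E_t(h/k)^{-it}\ll_CT^{-C}$ for distinct $h,k\le T^{1-\varepsilon/2}$. So $\mathbb E_t$ and $\mathbb E_f$ agree, up to $O(T^{-10})$, on polynomials with such frequencies and with coefficients $T^{O(1)}$. We call this *transfer*.

In particular, let $g=\sum_{p\le z}a_pf(p)$ or $\sum_{p\le z}a_pf(p)^2$, with $\sum|a_p|^2=\lambda^2$. In both probability spaces,
$$\mathbb E|g|^{2k}\ll k!\,\lambda^{2k}\quad(k\le L^{14}),\qquad \mathbb P(|g|>x\lambda)\ll xe^{-x^2}\quad(1\le x\le L^7). \tag{2.1}$$

The prime number theorem gives, for real $v$,
$$\sum_{a<p\le b}p^{-1-iv}=\int_{\log a}^{\log b}e^{-ivx}\frac{dx}x+O\big((1+|v|)e^{-c\sqrt{\log a}}\big). \tag{2.2}$$
The integral is $O(1/(|v|\log a))$.

By transfer, the method of moments and Kolmogorov's criterion, $(S_{\lfloor xm\rfloor}/V)_{0\le x\le1}$ converges to standard Brownian motion, and $\max_j|S_j|/V$ has bounded moments. By the reflection principle and time reversal,
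$$S^*/V\Rightarrow|\mathcal N|,\qquad (S^*-S)/V\Rightarrow|\mathcal N|,\qquad \mathbb E_t(S^*-S)^2\sim L/2. \tag{2.3}$$

Define
$$P_j(u)=\prod_{p\le y_j}\big(1-f(p)p^{-1/2-iu}\big)^{-1},\qquad P=P_m.$$
For fixed $q\ge1$ and $|\operatorname{Im}u|\le w_j$, independence and (2.2) give
$$\Big\|\frac{P_j(u)}{P_j(0)}\Big\|_{f,q}\ll\exp\Big(\frac q4\sum_{p\le y_j}\frac{|p^{-iu}-1|^2}p\Big)\ll\min\Big\{1+\frac{|u|}{w_j},\ \frac{\log^{C}(3+|u|)}{w_j}\Big\}^{q/2}. \tag{2.4}$$

Let $M_j$ be the part of $1/P_j(0)$ of degree at most $d$. Cauchy's estimate for $\prod_{p\le y_j}(1-\lambda f(p)/\sqrt p)$ on $|\lambda|=2$ gives
$$|M_j-1/P_j(0)|\le2^{-d}\exp\Big(2\Big|\sum_{p\le y_j}\frac{f(p)}{\sqrt p}\Big|+O(L)\Big).$$
Thus $\|M_j-1/P_j(0)\|_{f,q}$ is negligible. Finally put
$$H(\tau)=\exp\Big(\sum_{p\le z}p^{-1/2+i\tau}\Big).$$
Up to $O(1)$, both $\log|P_j(0)|-S_j$ and $\log|H(t+iw_j)|-S_j$ are real parts of sums as in (2.1) with $\lambda=O(1)$. Taking $x=(\log L)^{2/3}$, we get, with overwhelming probability and for all $j\le m$,
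$$|M_j|e^{S_j}=L^{o(1)},\qquad |H(t+iw_j)|e^{-S_j}=L^{o(1)}. \tag{2.5}$$

## 3. Upper bounds

The function
$$G(\tau)=X^{i\tau}F_X(\tfrac12+i\tau)=\sum_{n\le X}n^{-1/2}(X/n)^{i\tau}$$
is bounded in the upper half-plane. For a kernel $k$ put $\hat k(\xi)=\int_{\mathbb R} k(u)e^{iu\xi}du$ and
$$G[k](t)=\sum_nn^{-1/2}(X/n)^{it}\,\hat k(\log(X/n)).$$
For $a,b$ in the upper half-plane, let $k_{a,b}(u)=\frac1{2\pi i}\big(\frac1{u-a}-\frac1{u-b}\big)$. Then $G[k_{a,b}](t)=G(t+a)-G(t+b)$.

We also use the smoothed sum $\widetilde F(s)=\sum_{n\le X}n^{-s}(1-(n/X)^{w_m})$. It satisfies
$$F_X(\tfrac12+it+\eta)=\widetilde F(\tfrac12+it+\eta)+X^{-it-\eta}G(t-i\eta+iw_m). \tag{3.1}$$

**Lemma 4.** (a) Let $0\le j\le m$ and $w=w_j$. Suppose that $k$ is holomorphic in $|\operatorname{Im}u|\le w/4$, with $|k(u)|\ll w/(w^2+|u|^2)$ there, and that $\hat k(\xi)=0$ for $\xi<-d\log z$. Then $\|M_jG[k]\|_2\ll L$.

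(b) If $|\eta|\le w_m/2$, then $\|M_m\widetilde F(\frac12+it+\eta)\|_2\ll L^{O(1)}\max(1,X^{-\operatorname{Re}\eta})$.

*Proof.* (a) Let $\sum'$ run over integers with no prime factor $\le y_j$. After transfer, orthogonality in the larger primes gives the mean square
$$\sum_n{}'\ \frac1n\,\mathbb E_f\Big|\int k(u)M_jP_j(u)(X/n)^{iu}du\Big|^2.$$
Move the contour to $\operatorname{Im}u=w/4$ if $n\le X$, and to $-w/4$ otherwise. By Minkowski's inequality and (2.4), the expectation is $\ll L^2e^{-w|\log(X/n)|/2}$. The upper bound sieve gives $\sum'_{x\le n\le xy_j}1/n\ll1$ for all $x\ge1$. This proves (a).

(b) Put $w=w_m$ and $s=iu-\eta$. Use
$$n^{-\eta}\big(1-(n/X)^w\big)^+=\frac1{2\pi}\int n^{-iu}X^s\frac{w\,du}{s(s+w)}$$
on the line $\operatorname{Re}(iu)=\max(0,\operatorname{Re}\eta)+1/\log T$. There $|n^{-iu}|\le1$ and $|X^s|\ll\max(1,X^{-\operatorname{Re}\eta})$, and the kernel is $\ll Kw/(w^2+|u|^2)$. Argue as in (a) without moving the contour, using $\sum'_{n\le X}1/n\ll K$. ∎

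We have $\|G(t+i)\|_2\ll1$. Apply Lemma 4(a), Chebyshev's inequality and (2.5) to each difference $G(t+iw_{j+1})-G(t+iw_j)$. Outside a set of probability $O(L^{-10})$, this gives $\log|G(t+iw_j)|\le S_j^*+O(\log L)$ for all $j\le m$. On the exceptional set use Hölder's inequality and $\|\log^+|G|\|_4\ll L$, which follows from $\|G\|_2^2\ll\log T$. Hence
$$\big\|(\log|G(t+iw_j)|-S_j^*)^+\big\|_2\ll\log L. \tag{3.2}$$
In the same way, uniformly for $|\eta|\le w_m/2$,
$$\big\|(\log|\Xi|-S)^+\big\|_2\ll\log L \tag{3.3}$$
for each of
$$\Xi=\frac{\widetilde F(\frac12+it+\eta)}{\max(1,X^{-\operatorname{Re}\eta})},\qquad \Xi=G(t-i\eta+iw_m)-G(t+iw_m).$$

## 4. A single scale

Fix $\delta>0$. In §§4–5, let $\delta L\le j\le(1-\delta)L$ and put
$$w=w_j,\quad \ell=m-j\asymp L,\quad A=\lceil(\log L)^2\rceil,\quad j'=j-\lceil10\log L\rceil,\quad B=w_{j'}\asymp L^{10}w.$$
Let $a=v_0+iw_{j+1}$, where $v_0=O(w)$ is real. All estimates are uniform in $j$ and $v_0$. We construct a proxy $W$ for $M_j\cdot(G(t+a)-G(t+iw))$, and a test function $U$ correlated with it.

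### Kernels

Let
$$D(u)=\Big(\frac{\sin(u/L)}{u/L}\Big)^{2\lceil L^2\rceil}.$$
This is nonnegative on $\mathbb R$ and has exponential type at most $3L$. In $|\operatorname{Im}u|\le2$ it is $O((1+|u|)^{-100})$, with an extra negligible factor when $|u|\ge3L$. Put
$$k_W(u)=\frac1{2\pi i}\Big(\frac{D((u-a)/B)}{u-a}-\frac{D((u-iw)/B)}{u-iw}\Big),\qquad k_U(u)=k_W(u)D(u/w).$$
The function $k_{a,iw}-k_W$ is a difference of two translates of the entire function $(1-D(u/B))/(2\pi iu)$. Therefore
$$k_{a,iw}(u)-k_W(u)\ll\frac w{B^2+|u|^2}\qquad(|\operatorname{Im}u|\le B/4). \tag{4.1}$$
Write $\langle u\rangle=1+|u|/w$. On the real line, $k_W\ll w^{-1}\langle u\rangle^{-2}$ and $k_U\ll w^{-1}\langle u\rangle^{-100}$. Also $k_W\overline{k_U}\ge0$ and $\int k_W\overline{k_U}\gg1/w$. Both kernels are negligible, with rapid decay, for $|u|\ge4LB$.

### Barriers

Define
$$\phi(x)=c\int_{x-1/2}^\infty\Big(\frac{\sin10s}{10s}\Big)^{2\lceil L^2\rceil}ds,\qquad\text{normalised by }\phi(-\infty)=1.$$
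This function is decreasing and has exponential type $O(L^2)$. Up to negligible errors it equals $1$ for $x\le0$ and $0$ for $x\ge1$. For $0\le r\le\ell$ put
$$Y_r(u)=\operatorname{Re}\sum_{y_j<p\le y_{j+r}}f(p)p^{-1/2-iu}.$$
Let $g_r=0$ for $r<A^2$ and $g_r=2A$ for $r\ge A^2$. Set
$$\Phi_W(u)=\prod_{r=1}^\ell\phi(Y_r(u)-r-A),\qquad \Phi_U(u)=\prod_{r=1}^\ell\phi(Y_r(u)-r+g_r).$$
Then $0\le\Phi_U\le\Phi_W\le1$.

Let $Q_W,Q_U$ be their Taylor polynomials of degree $d-1$ in $(Y_1,\dots,Y_\ell)$ at the origin. Bernstein's inequality along rays gives
$$|\Phi-Q|\le\Big(CL^2\sum_r|Y_r|\Big)^d\Big/d!.$$
By (2.1), every fixed $L^q$ norm of this is at most $(C_qL^{7/2}/\sqrt d)^d$, in both probability spaces. This is negligible.

Define
$$W(t)=M_j(f_t)\int_{|u|\le L^{-3}}\zeta(\tfrac12+i(t+u))X^{i(t+u)}k_W(u)Q_W(u;f_t)\,du,$$
and define $U(t)$ in the same way with $k_U,Q_U$.

More generally, a *weight* is a function $b(u)=\Gamma\,k(u-v)Q(u)$. Here $(k,Q)$ is one of the two pairs above, $0\le v\le we^{2A}$, and $\Gamma$ is a short polynomial whose fixed moments are $(\log T)^{O(1)}$. Put
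$$J_b(t)=\int_{|u-v|\le L^{-3}}\zeta(\tfrac12+i(t+u))X^{i(t+u)}b(u;f_t)\,du.$$
This includes $W(t+v)$ and $U(t+v)$.

As a function of $u$, $Q$ is an exponential sum with frequencies at most $d\log z$. So the Phragmén–Lindelöf principle gives
$$\|b(u)\|_{f,q}\ll e^{O(d)}(1+|u|)^{-100}\qquad(|\operatorname{Im}u|\le1/\log z). \tag{4.2}$$

Up to an error negligible in $\|\cdot\|_2$,
$$J_b(t)=\sum_{n\le Xz^{O(d)}}n^{-1/2}(X/n)^{it}\int_{\mathbb R}b(u;f_t)(X/n)^{iu}du. \tag{4.3}$$
To see this, extend the integral defining $J_b$ to $\mathbb R$, using Hölder's inequality and the fourth moment of $\zeta$. Move to $\operatorname{Im}u=-1$ and expand the Dirichlet series. The pole of $\zeta$ contributes negligibly because of the factor $D$. The terms with larger $n$ vanish on moving the contour further down. The same argument works with $Q$ replaced by $1$.

**Lemma 5.** With probability $1-O(1/L)$,
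$$W(t)=M_j\cdot\big(G(t+a)-G(t+iw)\big)+O(1/L).$$

*Proof.* By (4.1) and Lemma 4(a) at scale $j'$, we have $\|M_{j'}G[k_{a,iw}-k_W]\|_2\ll L^{-9}$. By (2.1) and (2.5), $|M_j/M_{j'}|\le L^7$ with probability $1-O(1/L)$. So we may replace $k_{a,iw}$ by $k_W$.

By (4.3), it remains to show that, with overwhelming probability, $Y_r(u)\le r+A$ for all $r\le\ell$ and $|u|\le4LB$. Indeed, $\Phi_W$ then equals $1$ on this range up to a negligible error.

Let $g(u)$ be the complex sum whose real part is $Y_r(u)$. Its variance $\lambda^2$ equals $r$ up to a negligible error. Take $n=\lfloor(r+A)^2/\lambda^2\rfloor$. Apply
$$\sup_I|h|^2\le|I|^{-1}\int_I|h|^2+2\int_I|hh'|$$
to $h=g^n$, whose frequencies are at most $ne^r/w$. With transfer and (2.1), this gives
$$\mathbb P\Big(\sup_{|u|\le4LB}|g(u)|>r+A\Big)\ll L^{O(1)}e^r\frac{n!\,\lambda^{2n}}{(r+A)^{2n}}\ll L^{O(1)}e^{-2A}.$$
Sum over $r$. ∎

### A pairing formula

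For a holomorphic function $g$, write $g^*(u)=\overline{g(\bar u)}$. Put
$$\zeta^\flat(s)=\zeta(s)\prod_{p\le z}(1-p^{-s}),\qquad\kappa=2\pi\prod_{p\le z}(1-1/p)\asymp we^{-\ell},\qquad\mathcal Z(v)=\frac{|\zeta^\flat(1+iv)|^2}{\zeta^\flat(2)}.$$
By (2.2), $\mathcal Z(v)=1+O(1/(|v|\log z))$ for $1/\log z\le|v|\le1$.

**Lemma 6.** Let $b_1,\dots,b_4$ be weights.

(a) Up to a negligible error,
$$\mathbb E_tJ_{b_1}\overline{J_{b_2}}=\kappa\int\mathbb E_f\big[|P(u)|^2b_1(u)\overline{b_2(u)}\big]du.$$

(b) Put $(c_1,c_2,c_3,c_4)=(b_1,b_2,b_3^*,b_4^*)$. Then $\mathbb E_tJ_{b_1}J_{b_2}\overline{J_{b_3}J_{b_4}}$ is the sum, over the three pairings $\{\alpha,\beta\},\{\alpha',\beta'\}$ of $\{1,2,3,4\}$, of
$$\kappa^2\iint_{|u-u'|\ge1/\log z}(\theta\mathcal Z)(u-u')\,\mathbb E_f\big[|P(u)P(u')|^2(c_\alpha c_\beta)(u)(c_{\alpha'}c_{\beta'})(u')\big]du\,du',$$
with error $O(L^{O(1)}\nu(b_1)\cdots\nu(b_4))$. Here $\theta$ depends on the pairing, $|\theta|\le1$, and $\theta=1$ for $\{1,3\},\{2,4\}$. Also
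$$\nu(b)^4=(\log z)^{-3}\Big(1+\int\mathbb E_f|P(u)b(u)|^4du\Big).$$

*Proof.* (a) By (4.3) and transfer, the mean is
$$\iint X^{i(u_1-u_2)}\zeta^\flat(1+i(u_1-u_2))\,\mathbb E_f\big[(Pb_1)(u_1)(Pb_2)^*(u_2)\big]du_1du_2,$$
taken on $\operatorname{Im}u_2=-\operatorname{Im}u_1=1/\log T$. Move $u_1$ up to height $1/\log z$. The residue gives the stated term. By (4.2), the new integral is $O(e^{-\varepsilon K+O(d)})$, which is negligible.

(b) *Step 1: the Hughes–Young formula.* Let $g=f(h)\overline{f(k)}$ be a short monomial. For complex $u_\alpha\ll1/\log T$, Theorem 1.1 of [HY] gives
$$\mathbb E_t\Big[g\prod_{\alpha=1,2}\zeta(\tfrac12+i(t+u_\alpha))X^{iu_\alpha}\prod_{\beta=3,4}\zeta(\tfrac12-i(t+u_\beta))X^{-iu_\beta}\Big]=\mathbb E_t\sum_I\mathcal T_I+O(T^{-1/5}). \tag{4.4}$$
Here $I$ runs over the six two-element subsets of $\{1,2,3,4\}$. With $\alpha\in I$ and $\beta\notin I$ in all sums and products,
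$$\mathcal T_I=\prod_\alpha X_\alpha^{iu_\alpha}\prod_\beta X_\beta^{-iu_\beta}\;\frac{\prod_{\alpha,\beta}\zeta^\flat(1+i(u_\alpha-u_\beta))}{\zeta^\flat(2+i\sum u_\alpha-i\sum u_\beta)}\;\mathbb E_f\Big[g\prod_\alpha P(u_\alpha)\prod_\beta P^*(u_\beta)\Big].$$
We have $X_\gamma=X$ if $\gamma$ lies in both or neither of $I$ and $\{1,2\}$, and $X_\gamma=t/(2\pi X)$ otherwise. So always $X_\gamma\gg T^\varepsilon$. We have only rewritten the Euler factors at $p\le z$ in their diagonal series as an expectation.

The sum over $I$ is holomorphic near $0$, as noted in [HY]. In $|\operatorname{Im}u_\gamma|<1/10$, its only possible poles are simple ones on the hyperplanes $u_\alpha=u_\beta$. By continuation along these hyperplanes, it is holomorphic in that whole region. To bound it near a hyperplane, use the maximum principle for $\lambda\mapsto u+\lambda(1,2,3,4)$, on a circle of radius $O(1/\log T)$ that stays $\gg1/\log T$ from the poles.

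*Step 2: larger shifts.* For $\max|u_\gamma|\le L^{-2}$, both sides of (4.4) are at most $T^{O(L^{-2})}$. On the left, use the fourth moment of $\zeta$ and the functional equation. On the right, each term in the form given in [HY] is a quotient of zeta values times a factor bounded by $(hk)^{O(1)}T^{O(L^{-2})}$.

Apply Hadamard's three-circles theorem to the error, on complex lines through $0$, with radii $1/\log T$ and $L^{-2}$. This proves (4.4) for $\max|u_\gamma|\le L^{-2}/e$, with error $O(T^{-1/(6L)})$.

By linearity we may now take $g=\prod c_\gamma(u_\gamma)$. This multiplies the error by at most $z^{O(d)}=T^{O(L^{-10})}$, so it remains negligible. Integrate in the $u_\gamma$, and extend the integral of the main term to $\mathbb R^4$ at negligible cost.

*Step 3: residues.* Move each $u_\gamma$ to height $\gamma/\log T$, and then separate the six terms. In $\mathcal T_I$, move the two variables indexed by $I$ successively up to height $1/\log z$. As in (a), only the terms in which both variables give residues survive. The variable $u_\alpha$ crosses $u_\beta$ exactly when $\alpha<\beta$.

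If they cross different variables, we obtain a pairing. Each pairing occurs exactly once, with $I$ consisting of the smaller element of each pair. Translate the two remaining variables together so that $u$ is real. Deform the $u'$ contour to the real line, indented at $u$ by a semicircle of radius $1/\log T$. The part with $|u-u'|\ge1/\log z$ is the stated integral, where $\theta$ is the $t$-average of the remaining phase.

If both cross the same variable, move the fourth variable down to height $-1/\log z$. Apart from a negligible integral, this leaves at most one double-pole residue. Write it as an integral over a circle of radius $1/\log T$.

*Step 4: the local terms.* In all remaining terms the variables are within $O(1/\log z)$ of each other, and each zeta factor is $O(K)$. Their total is therefore
$$\ll K^{O(1)}(\log z)^{-3}\,\mathbb E_f\int_{\mathbb R}\prod_{\gamma=1}^4\mathcal A_\gamma(x)\,dx,$$
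where $\mathcal A_\gamma(x)$ is the supremum of $|Pc_\gamma|+|P^*c_\gamma|$ over $|\operatorname{Re}u-x|\le2/\log z$ and $|\operatorname{Im}u|\le5/\log T$.

Let $N(y)$ be the $L^4(dx\,d\mathbb P_f)$ norm of $Pc_\gamma$, or of $P^*c_\gamma$, on the line at height $y$. By (4.2), $N(\pm1/\log z)\le e^{O(d)}$. Since $d=o(K)$, the three-lines theorem gives $N(y)\ll1+N(0)$ for $|y|\le6/\log T$. The sub-mean-value inequality on discs of radius $1/\log T$ now gives
$$\mathbb E_f\int\mathcal A_\gamma^4\ll K(1+N(0)^4).$$
Hölder's inequality completes the proof. ∎

## 5. Moments at a single scale

**Proposition 7.** There is a real number $\mu\ge L^{-1/2-o(1)}$ with the following properties. Parts (i) and (ii) also hold with $t+v$ in place of $t$, for $0\le v\le we^{2A}$.

(i) $\|W\|_2,\ \|U\|_4\le L^{-1/4+o(1)}$ and $\|WU\|_2\le L^{-1/2+o(1)}$.

(ii) $\mathbb E_tW\overline U=\mu+O(L^{-10})$.

(iii) If $v,v'\in[0,we^{2A}]$ and $|v-v'|\ge we^A$, then
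$$\mathbb E_t\,(W\overline U)(t+v)\,(\overline WU)(t+v')=\mu^2+O(L^{-10}).$$

*Proof.* Apply Lemma 6. In the model expectations we may replace $M_j$ by $1/P_j(0)$ and $Q$ by $\Phi$. We may also restrict each kernel to within $4LB$ of its centre. Put $P^\sharp=P/P_j$. Each expectation then factors into a part from the primes $p\le y_j$ and a part from the primes $y_j<p\le z$.

*Tilted laws.* Let $\mathbb P_u$ and $\mathbb P_{u,u'}$ have densities proportional to $|P^\sharp(u)|^2$ and $|P^\sharp(u)P^\sharp(u')|^2$. The $f(p)$ remain independent under these laws. For bounded $a_p$, expansion of each Euler factor gives
$$\log\mathbb E_{u,u'}\exp\Big(\sum\frac{\operatorname{Re}(a_pf(p))}{\sqrt p}\Big)=\sum\frac{|a_p|^2/4+\operatorname{Re}\big(a_p(p^{iu}+p^{iu'})\big)}p+O(y_j^{-1/2}), \tag{5.1}$$
with sums over $y_j<p\le z$.

The same expansion and (2.2) give the following, up to negligible errors.

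- Under $\mathbb P_u$, the increment $Y_r(u)-Y_{r-1}(u)$ has mean $1$ and variance $1/2$.
- Under $\mathbb P_{u,u'}$, the two $r$th increments have means $1$, variances $1/2$ and covariance $0$, each within $O(we^{-r}/|u-u'|)$.

A product of $O(L)$ of our factors $\phi$ has derivatives of order at most three bounded by $L^{O(1)}$. The third moments of the prime terms sum to $O(y_j^{-1/2})$. So Lindeberg replacement and Gaussian interpolation let us replace the increments, in such a product, by independent $N(1,\frac12)$ variables. The cost is $L^{O(1)}$ times the errors just listed.

We use the classical ballot estimates. A centred Gaussian walk stays below $x\ge0$ for $n$ steps with probability $\ll(1+x)/\sqrt n$, and below $0$ with probability $\gg1/\sqrt n$.

*One point.* Since $\mathbb E_f|P^\sharp(u)|^2\sim e^\ell$, we obtain
$$\mathbb E_f|P^\sharp|^2\Phi_W\ll\frac{e^\ell A}{\sqrt L},\qquad \mathbb E_f|P^\sharp|^2\Phi_W\Phi_U\gg\frac{e^\ell}{A\sqrt L}. \tag{5.2}$$
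For the lower bound, require the centred walk to stay below $0$ for $A^2$ steps and to be below $-2A$ at step $A^2$. Both events are decreasing in the increments, so by Harris's inequality their intersection has probability $\gg1/A$. Then require the walk to stay below its value at that step.

Define $\mu$ as the main term of Lemma 6(a) for $W\overline U$. By Jensen's inequality, $\mathbb E_f|P_j(u)/P_j(0)|^2\ge1$. Hence $\mu\gg1/(A\sqrt L)$, which proves (ii). Similarly, (2.4) and (5.2) give $\|W\|_2^2\ll A/\sqrt L$. These formulas do not depend on the shift $v$, because the model is translation invariant.

*Two points.* Suppose $1/\log z\le|u-u'|\le1$. Let $r_0\le\ell$ be the least nonnegative integer with $|u-u'|\ge we^{-r_0}$. We also allow $u=u'$, with $r_0=\ell$. By (2.2) and (5.1), $\mathbb E_{u,u'}e^{-2Y_{r_0}(u')}\ll e^{-3r_0}$. Thus
$$\mathbb E_f|P^\sharp(u)P^\sharp(u')|^2\asymp e^{2\ell+2r_0},\qquad \mathbb P_{u,u'}\big(Y_{r_0}(u')\le r_0+x\big)\ll e^{-r_0+2x}. \tag{5.3}$$

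Taking $u=u'$ and using (2.4), we find $\nu^4\ll L^{O(1)}e^{2A}$ for the weight of $W$, and $\nu^4\ll L^{O(1)}e^{-4A}$ for that of $U$. Every fourth moment in the proposition contains at least two factors $U$. So the error in Lemma 6(b) is $O(L^{O(1)}e^{-A})$.

We next claim
$$\mathbb E_f\big[|P^\sharp(u)P^\sharp(u')|^2\Phi_W(u)\Phi_U(u')\big]\ll e^{2\ell+r_0}\Big(\frac{A^6}L1_{r_0<A^2}+e^{-A}\Big). \tag{5.4}$$
For $r_0\ge A^2$, this follows from (5.3) with $x=1-2A$.

Let $r_0<A^2$. By (5.1), both $Y_{2A^2}(u)$ and $Y_{2A^2}(u')$ exceed $-A^3$, except with tilted probability $O(e^{-A^3/2})$. Outside that event, the barriers force two independent events.

- First, $Y_{r_0}(u')\le r_0+1$. This has probability $O(e^{-r_0})$.
- Second, both centred walks, restarted at step $2A^2$, stay below $2A^3$. Gaussian comparison has error $L^{O(1)}e^{-A^2}$ on these steps, so this has probability $O(A^6/L)$.

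This proves (5.4).

In each pairing for $\|WU\|_2^2$ or $\|U\|_4^4$, the kernels and barriers are together
$$\ll w^{-4}\langle u\rangle^{-4}\langle u'\rangle^{-100}\Phi_W(u)\Phi_U(u').$$
By (2.4) and Hölder's inequality with exponents $5/4$ and $5$, the small primes contribute $O(\langle u\rangle^{5/2}\langle u'\rangle^{10})$. For fixed $u'$, the set of $u$ with a given $r_0\ge1$ has measure $O(we^{-r_0})$. For $r_0=0$, use $\int\langle u\rangle^{-3/2}du\ll w$. Integrating (5.4) therefore gives $O(A^8/L+Le^{-A})$. This proves (i).

*Separated points.* For (iii), take the four factors to be $W(t+v),U(t+v'),U(t+v),W(t+v')$. Since $we^A$ is much larger than $LB$, only the pairing $\{1,3\},\{2,4\}$ is non-negligible.

In that pairing $|u-u'|\gg we^A$, so $\mathcal Z=1+O(e^{-A})$. By Gaussian comparison, the large-prime expectation is the product of the two one-point expectations, with error $O(L^{O(1)}e^{2\ell-A})$.

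For the small primes, compare
$$\mathbb E_f\,|P_j(u)/P_j(v)|^2\,|P_j(u')/P_j(v')|^2$$
with the product of the two separate expectations. The logarithm of the ratio is
$$2\operatorname{Re}\sum_{p\le y_j}\frac{(p^{-iu}-p^{-iv})(p^{iu'}-p^{iv'})}p+O((LB)^2).$$
The primes with $\log p\le e^{-A/2}/w$ contribute $O(L^{O(1)}e^{-A})$, because $|u-v|,|u'-v'|\le4LB$. The others contribute $O(e^{-A/2})$ by (2.2). So the whole integral is $\mu^2+O(L^{O(1)}e^{-A/2})$, which proves (iii). ∎

## 6. The lower bound

Put
$$\Lambda=L^{-6/25},\qquad\varrho(\tau)=\frac{G(\tau)}{\Lambda H(\tau)},\qquad h_j=\log^+|\varrho(t+iw_j)|.$$
The threshold $\Lambda$ is slightly larger than the size $L^{-1/4+o(1)}$ of a single increment. By (2.1) and (3.2),
$$\big\|(h_j-(S_j^*-S_j))^+\big\|_2\ll\log L. \tag{6.1}$$
In particular,
$$0\le\Psi_j:=\mathbb E_t\log\big(1+|\varrho(t+iw_j)|^2\big)\ll\sqrt L.$$

The function $\varrho$ is holomorphic and bounded in the upper half-plane, with $\log^+|\varrho|\le T^{o(1)}$. If $v$ is an independent Cauchy variable with bounded parameter, the laws of $t$ and $t+v$ differ by $O(\log T/T)$ in total variation. So we may exchange them when averaging functions bounded by $T^{o(1)}$.

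Let $\chi$ be the chordal distance:
$$\chi(\alpha,\beta)^2=\frac{|\alpha-\beta|^2}{(1+|\alpha|^2)(1+|\beta|^2)}=1-\frac{|1+\bar\alpha\beta|^2}{(1+|\alpha|^2)(1+|\beta|^2)}.$$
For $k<j$, let $v$ be Cauchy with parameter $w_k-w_j$. Put $\alpha=\varrho(t+iw_k)$ and $\beta=\varrho(t+v+iw_j)$. Poisson's inequality for the subharmonic function $\log|1+\bar\alpha\varrho|^2$ gives
$$2\log(1+|\alpha|^2)\le\mathbb E_v\log\big[(1+|\alpha|^2)(1+|\beta|^2)(1-\chi(\alpha,\beta)^2)\big].$$
Averaging over $t$, we get
$$\mathbb E\,\chi\big(\varrho(t+iw_k),\varrho(t+v+iw_j)\big)^2\le\Psi_j-\Psi_k+O(T^{-1/2}). \tag{6.2}$$
In particular, $\Psi_j$ is increasing up to this error.

Call $k\in[\delta L,(1-\delta)L]$ *good* if $\Psi_{k+2A+1}-\Psi_k\le L^{-2/5}$. All but $O(AL^{9/10})$ of these integers are good.

**Lemma 8.** For every fixed $C$, uniformly for good $k$,
$$\mathbb P\big(|\varrho(t+iw_k)|\le C\big)\to0.$$

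*Proof.* Let $\mathcal E$ be this event and put $\varrho_0=\varrho(t+iw_k)$. Use §§4–5 with $j=k+2A$, $v_0=0$ and $\delta/2$ in place of $\delta$. Let $v$ be independent and uniform on $[0,w_k]=[0,we^{2A}]$.

The density of $v$ is at most a constant times the Cauchy densities in (6.2), for both $j$ and $j+1$. So, outside an event of probability $O(L^{-1/5})$, on $\mathcal E$ both $\varrho(t+v+iw_j)$ and $\varrho(t+v+iw_{j+1})$ equal $\varrho_0+O(L^{-1/10})$.

Let $\widetilde H$ be $H$ with its exponential series truncated at degree $d$, and put
$$\Delta(t)=M_j\cdot\big(\widetilde H(t+iw_{j+1})-\widetilde H(t+iw_j)\big).$$
This is a short polynomial. By (2.1), the truncation changes it negligibly, with overwhelming probability. In the model the truncation error has negligible moments, and $|H/P_j(0)|$ has bounded moments at both heights. Hence $\|\Delta\|_4\ll1$ by transfer.

By Lemma 5 and (2.5), on $\mathcal E$ and outside an event of probability $O(L^{-1/5})$,
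$$W(t+v)=\Lambda\varrho_0\Delta(t+v)+O(L^{-1/3}).$$
Multiply by $1_{\mathcal E}\overline{U(t+v)}$ and average, using Cauchy–Schwarz on the exceptional event. The error is
$$\ll L^{-1/3}\|U\|_2+L^{-1/10}\big(\|WU\|_2+\Lambda\|\Delta\|_4\|U\|_4\big).$$
By Proposition 7(i), therefore,
$$\mathbb E_t\big[1_{\mathcal E}\,\mathbb E_v(W\overline U)(t+v)\big]=\Lambda\,\mathbb E_t\big[1_{\mathcal E}\,\varrho_0\,\mathbb E_v(\Delta\overline U)(t+v)\big]+O(L^{-0.58}). \tag{6.3}$$

Two independent copies $v,v'$ satisfy $|v-v'|<we^A$ with probability $O(e^{-A})$. So Proposition 7 gives
$$\big\|\mathbb E_v(W\overline U)(t+v)-\mu\big\|_2\ll L^{-5}.$$
Also $(\overline\Delta U)(t+v)$ has the form $J_b$. By Lemma 6(a), its correlations are negligible when $|v-v'|\ge we^A$, because the kernels are then separated. Thus
$$\big\|\mathbb E_v(\Delta\overline U)(t+v)\big\|_2\ll L^{-5}.$$
Now (6.3) gives $\mu\,\mathbb P(\mathcal E)\ll L^{-0.58}$. Since $\mu\ge L^{-1/2-o(1)}$, the lemma follows. ∎

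**Proposition 9.** $\log|G(t+iw_m)|=S^*+o(V)$ in probability.

*Proof.* For $0\le k<m$, let $v$ be Cauchy with parameter $w_k-w_{k+1}$, and put $h_k'=\log^+|\varrho(t+v+iw_{k+1})|$. Subharmonicity gives $\mathbb E_vh_k'\ge h_k\ge0$. Hence
$$\mathbb Eh_{k+1}^2\ge\mathbb Eh_k^2+\mathbb E(h_k'-h_k)^2-O(T^{-1/2}). \tag{6.4}$$

Let $k$ be good. By Lemma 8, $h_k\to\infty$ in probability. Apply Lemma 5, Proposition 7(i) and (2.5) with $j=k$ and $v_0=v$; this is legitimate because $v/w_k$ is tight. With probability $1-o(1)$,
$$|G(t+v+iw_{k+1})-G(t+iw_k)|\le L^{-0.245}|H(t+iw_k)|=o\big(|G(t+iw_k)|\big).$$

Put $\xi=\log|H(t+v+iw_{k+1})/H(t+iw_k)|$. Transfer and the identity $\mathbb E_vp^{iv}=p^{-(w_k-w_{k+1})}$ give
$$\mathbb E\xi^2=\frac12\sum_{p\le z}\frac{p^{-2w_{k+1}}-p^{-2w_k}}p+o(1)=\frac12+o(1).$$
Also $\mathbb E\xi^4\ll\mathbb E_v\log^2(2+|v|/w_k)\ll1$. It follows that $h_k'-h_k=-\xi+o(1)$ in probability. Thus $\mathbb E(h_k'-h_k)^2\ge\frac12-o(1)$, uniformly for good $k$.

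Sum (6.4) over all $k$, and then let $\delta\to0$. This gives
$$\mathbb Eh_m^2\ge(\tfrac12-o(1))L.$$
Put $R=S^*-S$ and $h=\min(h_m,R)$. By (6.1), $\|h_m-h\|_2\ll\log L$. Since $0\le h\le R$, (2.3) gives
$$\mathbb E(R-h)^2\le\mathbb ER^2-\mathbb Eh^2=o(L).$$
So $h_m=S^*-S+o(V)$ in probability. By (2.3), $h_m>0$ with probability $1-o(1)$. On that event $\log|G(t+iw_m)|=h_m+\log|\Lambda H(t+iw_m)|$, and (2.5) finishes the proof. ∎

## 7. Proofs of the theorems

### Proof of Theorem 3

Put $\eta=\omega V/\log X=o(w_m)$. Since $(S^*-S)/V\Rightarrow|\mathcal N|$, Proposition 9 and (3.3) show that the last term of (3.1) has log-modulus
$$S^*-V\operatorname{Re}\omega+o(V)$$
in probability. If $\operatorname{Re}\omega\le0$, it dominates $\widetilde F$ by (3.3). This proves the theorem for $F_X$ in that case.

Let $\operatorname{Re}\omega>0$. We have $|\widetilde F(3+it)|\ge1/2$ for all $t$. If $v$ is Cauchy with parameter $\frac52-\operatorname{Re}\eta$, Poisson's inequality therefore gives
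$$\mathbb E\log|\widetilde F(\tfrac12+i(t+v)+\eta)|\ge-\log2.$$
Also $\mathbb ES(t+v)=o(1)$. By (3.3), the positive part of $\log|\widetilde F|-S$, evaluated at $t+v$, has mean $O(\log L)$. Hence so does its negative part. It follows that
$$\log|\widetilde F(\tfrac12+it+\eta)|=S+o(V)$$
in probability.

The limiting law of $(S^*-S)/V$ has no atom at $\operatorname{Re}\omega$. So with probability $1-o(1)$, one of the two terms in (3.1) dominates the other. This proves the theorem for $F_X$.

For $\mathcal R$, Siegel's expansion [S, (83), (84)] gives, uniformly for $0\le\sigma\le1$,
$$\mathcal R(\sigma+it)=\sum_{n\le\sqrt{t/2\pi}}n^{-\sigma-it}+O(t^{-\sigma/2}).$$
With $X=\sqrt T$, this sum differs from $F_X$ only in terms with $n\asymp X$. Expanding the square and integrating term by term gives
$$\|(\mathcal R-F_X)(\tfrac12+it+\eta)\|_2\ll X^{-\operatorname{Re}\eta}\qquad(|\eta|\le1/2). \tag{7.1}$$
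As $S^*/V\Rightarrow|\mathcal N|$, this is dominated by the last term of (3.1) with probability $1-o(1)$. So the formula also holds for $\mathcal R$. Taking $\omega=0$ and using (2.3) gives the limit law. ∎

### Proof of Theorem 1

Consider the random subharmonic functions
$$q_T(\omega)=\frac1V\log\Big|F\Big(\frac12+it+\frac{\omega V}{\log X}\Big)\Big|,\qquad g_T(\omega)=\max\Big\{\frac SV,\ \frac{S^*}V-\operatorname{Re}\omega\Big\}.$$
By (3.1)–(3.3) and (7.1), $\mathbb Eq_T^+\ll1$ uniformly on compact sets. By Theorem 3, $q_T(0)$ is tight.

The Poisson–Jensen formula bounds the $L^2$ norm of a subharmonic function on a disc in terms of two quantities: a lower bound at the centre, and the integral of its positive part over a larger disc. So the local $L^2$ norms of $q_T$ are tight. Theorem 3 and Fubini's theorem give local convergence of $q_T-g_T$ to $0$ in measure. Together these show that
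$$q_T-g_T\to0\quad\text{in }L^1_{\mathrm{loc}}(\mathbb C),\text{ in probability}.$$

Now take Laplacians. That of $q_T$ is $2\pi/V$ times the counting measure of the rescaled zeros. That of $g_T$ is length measure on the line $\operatorname{Re}\omega=(S^*-S)/V$. Hence, for nonnegative $\psi_1,\psi_2\in C_c^\infty(\mathbb R)$ with $\int\psi_2=1$,
$$\frac{2\pi}V\sum_{\beta+i\gamma}\psi_1\Big(\frac{(\beta-\frac12)\log X}V\Big)\psi_2\Big(\frac{(\gamma-t)\log X}V\Big)-\psi_1\Big(\frac{S^*-S}V\Big)\to0$$
in probability. Average over $T+1\le t\le2T-1$. Since the sum is nonnegative,
$$\liminf_{T\to\infty}\frac{2\pi}{T\log X}\sum_{T<\gamma\le2T}\psi_1\Big(\frac{(\beta-\frac12)\log X}V\Big)\ge\mathbb E\,\psi_1(|\mathcal N|).$$
By (1.1) or (1.2), the measures on the left have total mass tending to $1$. This lower bound for all such $\psi_1$ therefore implies weak convergence to the law of $|\mathcal N|$. ∎

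### Proof of Theorem 2

Theorem 1 with $x=0$, summed over dyadic intervals, gives $N_2(T)=o(T\log T)$. Theorem 1 also shows that almost all zeros of $F_X$ have $\beta=\frac12+o(1)$. With (1.2), this gives the lower bound in (1.3). The upper bound is in [GL].

It remains to bound $N_2$ from below. Fix $0<\delta<1$, and put $j=\lfloor(1-\delta)L\rfloor$ and $w=w_j$. Let $N_+$ count the zeros of $\mathcal R$ with $\beta\ge1/2$ and $T<\gamma\le2T$.

We have $|\mathcal R-1|<3/4$ for $\sigma\ge2$ and large $t$ [S, (84)], and $\mathcal R$ grows polynomially as $t\to+\infty$ in vertical strips. Apply Littlewood's lemma with left edges $\frac12-w$ and $\frac12$, and subtract. This gives
$$2\pi wN_+\le\int_T^{2T}\Big(\log|\mathcal R(\tfrac12-w+it)|-\log|\mathcal R(\tfrac12+it)|\Big)dt+O(\log T).$$
By (3.2) and (7.1), the integral of the first logarithm is at most
$$Tw\log X+\int_T^{2T}S_j^*\,dt+O(T\log L).$$

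On the critical line, $|\zeta|\le2|\mathcal R|$. Selberg's estimate $\int_T^{2T}\log^2|\zeta(\frac12+it)|\,dt\ll TL$ (see [T]) therefore shows that the negative part of $V^{-1}\log|\mathcal R(\frac12+it)|$ is uniformly integrable. By Theorem 3, the integral of the second logarithm is at least $\int_T^{2T}S^*dt-o(TV)$.

Brownian motion has positive probability of attaining its maximum on $[0,1]$ after time $1-\delta$. Hence $\int_T^{2T}(S^*-S_j^*)\,dt\gg_\delta TV$. So, for some $c_\delta>0$,
$$N_+\le\frac T{4\pi}\log T-c_\delta\frac{TV}w.$$
By (1.1), there are $\frac T{4\pi}\log T+O(T)$ zeros with $T<\gamma\le2T$ in total. Therefore
$$N_2(2T)\gg_\delta TV(\log T)^{1-\delta}.$$
Since $\delta$ is arbitrary, this proves the theorem. ∎
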